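\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Augment}{\textsc{Augment}}

\title{A Short Proof for Node-Weighted Network Design\\
in Planar and Minor-Closed Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study node-weighted survivable network design with edge- or
element-connectivity requirements of value at most $k$. Chekuri, Ene and
Vakilian proved that this problem has a $10k$-approximation in planar graphs
and an $O(k)$-approximation in every proper minor-closed family. We give a
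short, self-contained proof of their theorem. The main step is to represent a
cut by a set of \emph{edges}, whose boundary is then a set of nodes. The
objects that are paid for become the objects that cover cuts, so bisets and
the passage from node-minimal to edge-minimal solutions are no longer needed.
The central counting bound takes one paragraph. A further half page, not
needed for the theorem, improves the planar ratio from $10k$ to $3k$.
\end{abstract}

\section{Introduction}

Survivable network design asks for a cheap subgraph that keeps given pairs of
nodes connected in spite of failures. In the element-connectivity version
(Elem-SNDP) we are given an undirected graph $G=(V,E)$, a set $R\subseteq V$
of \emph{reliable} nodes, and an integer requirement $r(st)\ge0$ for each pair
of distinct reliable nodes. Paths are \emph{element-disjoint} if no two of
them share an edge or a non-reliable node. A subgraph is feasible if it has
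$r(st)$ element-disjoint $s$--$t$ paths for every pair $st$. The case $R=V$ is
the edge-connectivity version (EC-SNDP). We write $k$ for the largest
requirement.

\medskip\noindent\textbf{Node weights:}
With weights on the edges, both versions have
$2$-approximations~\cite{Jain,FJW}. Here the weights $w(v)\ge0$ are on the
nodes, and we minimize the total weight of the nodes used. In general graphs
even Steiner tree is then as hard to approximate as Set Cover~\cite{KR}.
Demaine, Hajiaghayi and Klein~\cite{DHK} showed that planarity removes this
obstacle for $k=1$. Chekuri, Ene and Vakilian extended their approach to
higher connectivity, first for EC-SNDP~\cite{CEV12} and then for
Elem-SNDP~\cite{CEV}.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{CEV}.

\begin{theorem}\label{thm:main}
Node-weighted Elem-SNDP, and hence node-weighted EC-SNDP, has a
polynomial-time $10k$-approximation algorithm in planar graphs. In any proper
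minor-closed family it has a polynomial-time $O(k)$-approximation algorithm,
with a constant depending only on the family.
\end{theorem}

The only substantial results we quote are the max-flow min-cut theorem and the
sparsity of graphs that exclude a minor. The same lemmas also give a better
constant, which to our knowledge is new for $k\ge2$.

\begin{theorem}\label{thm:three}
In planar graphs the algorithm of Theorem~\ref{thm:main} is a
$3k$-approximation.
\end{theorem}

\subsection{Overview of Technical Ideas and Contribution}

The outline is that of~\cite{CEV}. Connectivity is raised by one in each of
$k$ phases~\cite{WGMV}, and each phase is solved by a primal-dual algorithm.
The analysis of a phase comes down to counting the incidences between the
minimal violated cuts, called \emph{cores}, and the nodes of a minimal
solution. As in~\cite{DHK}, these incidences form a minor of $G$. It therefore
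suffices to bound the number of solution nodes that are incident to a core.

That bound is the hard part of~\cite{CEV}. There a cut is a biset of nodes and
is covered by edges, while the solution is minimal only with respect to nodes.
The proof prunes the edges in two rounds, builds two laminar families of
witness bisets by repeated uncrossing, and divides the nodes into ``regular''
and ``special'' ones. It counts the former by a charging scheme on one witness
tree and the latter by a degree argument on the other.

We instead take a cut to be a set $A$ of edges. Its boundary consists of the
nodes that have edges both in $A$ and outside $A$, and buying any one new
boundary node repairs a violated cut. Each node of a minimal solution thus has
a witness cut of its own, which is an ordinary set. Witnesses of minimum size
are already laminar. Among the solution nodes incident to a core, no three have
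witnesses containing the same cores, and this gives the bound.

\medskip\noindent\textbf{Other related work:}
Our boundary function is the one that defines branch-width~\cite{RS}. Using it
amounts to viewing every node as a hyperedge. Zhao, Nagamochi and
Ibaraki~\cite{ZNI} modeled non-reliable nodes as hyperedges, and gave a
primal-dual algorithm whose ratio grows with the size of the hyperedges.
Chekuri and Rukkanchanunt~\cite{CR} pointed out that this model avoids
set-pairs and captures weights on non-reliable nodes. We apply it to reliable
nodes too, and carry out the planar analysis inside it. Uncrossable families
and laminar witnesses are due to Williamson, Goemans, Mihail and
Vazirani~\cite{WGMV}. Danciu and Ibrahimpur~\cite{DI} also obtain laminarity
from an extremal choice of witnesses, in their work on $2$-edge-connected
spanning subgraphs. We write the primal-dual algorithm in its equivalent
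local-ratio form~\cite{BR}. For planar Steiner forest, the ratio $3$ of
Theorem~\ref{thm:three} is due to Moldenhauer~\cite{Mol}, and a different
algorithm achieves $2.4$~\cite{BY}.

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} introduces cuts as edge sets.
Section~\ref{sec:framework} sets up the phases and describes their violated
cuts. Section~\ref{sec:aug} solves one phase and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:three} proves
Theorem~\ref{thm:three}.

\section{Preliminaries}\label{sec:prelim}

We assume that the instance is feasible and that $k\ge1$; in particular
$k\le|E|$. A \emph{terminal} is a node with a positive requirement. Since edges
are free, a solution is a node set $X$, standing for the induced subgraph
$G[X]$. Throughout, $X$ contains all terminals.

Subdivide every edge by a non-reliable node of weight zero, and from now on let
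$G=(V,E)$ be the resulting graph. This gives an equivalent instance in which
every edge has a non-reliable end. Thus terminals are pairwise non-adjacent,
and paths are element-disjoint exactly when they share no non-reliable node.

A proper minor-closed family excludes some complete graph $K_h$ with $h\ge4$.
Subdivision preserves both planarity and the absence of a $K_h$ minor. A simple
bipartite planar graph on $n$ vertices has at most $2n$ edges, and a simple
graph with no $K_h$ minor has at most $\gamma_h n$ edges for a constant
$\gamma_h$~\cite{Kos}. So there is a constant $\gamma\ge2$ depending only on
the family, with $\gamma=2$ for planar graphs, such that
\begin{equation}\label{eq:sparse}
\text{every simple bipartite minor of $G$ on $n$ vertices has at most
$\gamma n$ edges.}
\end{equation}

For $K\subseteq V$, let $\inc(K)$ be the set of edges with at least one end in
$K$. The \emph{boundary} of an edge set $A\subseteq E$ is
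\[
\partial A=\{v\in V:\ v\text{ has an edge in }A
\text{ and an edge in }E\setminus A\}.
\]
So a node outside $\partial A$ has either all or none of its edges in $A$.

\begin{proposition}\label{prop:sub}
Let $A,B\subseteq E$, and let $(A',B')$ be either $(A\cap B,\,A\cup B)$ or
$(A\setminus B,\,B\setminus A)$. Every node lies in at most as many of
$\partial A',\partial B'$ as of $\partial A,\partial B$.
\end{proposition}

\begin{proof}
A node in neither $\partial A$ nor $\partial B$ is in neither
$\partial(A\cap B)$ nor $\partial(A\cup B)$. A node in both
$\partial(A\cap B)$ and $\partial(A\cup B)$ has an edge in $A\cap B$ and an
edge outside $A\cup B$, so it is in both $\partial A$ and $\partial B$. For the
second pair, replace $B$ by $E\setminus B$ and note that complementary sets
have the same boundary.
\end{proof}

Give each non-reliable node capacity $c(v)=1$ and each reliable node capacity
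$c(v)=k$, and put
\[
d_X(A)=c(X\cap\partial A).
\]
For each terminal $s$ fix an edge $e_s$ at $s$. An \emph{$(s,t)$-cut} is a set
$A\subseteq E$ with $e_s\in A$ and $e_t\notin A$. In this notation Menger's
theorem reads as follows.

\begin{lemma}\label{lem:menger}
Let $s,t$ be distinct terminals and let $j\le k$.
\begin{enumerate}
\item[(a)] $G[X]$ has $j$ element-disjoint $s$--$t$ paths if and only if
$d_X(A)\ge j$ for every $(s,t)$-cut $A$.
\item[(b)] Every $(s,t)$-cut $A$ with $d_X(A)<k$ contains an $(s,t)$-cut
$\inc(K)$ such that $G[K]$ is connected and
$\partial\inc(K)\subseteq\partial A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $Z\subseteq V\setminus\{s,t\}$ a \emph{separator} if it meets every
$s$--$t$ path of $G$, and let $K(Z)$ be the node set of the component of $G-Z$
containing $s$. All ends of edges in $\inc(K(Z))$ lie in $K(Z)\cup Z$. Hence
$\inc(K(Z))$ is an $(s,t)$-cut whose boundary is contained in $Z$.

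Conversely, let $A$ be an $(s,t)$-cut with $d_X(A)<k$. Then
$s,t\notin\partial A$, as both lie in $X$ and have capacity $k$. Since
$e_s\in A$, every node reachable from $s$ in $G-\partial A$ has all its edges
in $A$. So $\partial A$ is a separator and $\inc(K(\partial A))\subseteq A$.
This proves (b).

We have also shown that some $(s,t)$-cut has $d_X(A)<j$ if and only if some
separator has $c(X\cap Z)<j$. Apply the max-flow min-cut theorem with node
capacities $c$ on $X$ and $0$ elsewhere. There is no such separator if and only
if there is an integral $s$--$t$ flow of value $j$. As $j\le k$, such a flow
exists if and only if $G[X]$ has $j$ paths from $s$ to $t$ that share no
non-reliable node. This proves (a).
\end{proof}

\section{Algorithm for Node-weighted Elem-SNDP}\label{sec:framework}

\subsection{Augmentation Framework}

Call $X$ \emph{$\ell$-feasible} if $G[X]$ has $\min\{r(st),\ell\}$
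element-disjoint paths for every pair $st$. In phase $\ell$, for
$1\le\ell\le k$, we are given an $(\ell-1)$-feasible set $X$. We seek a
minimum-weight \emph{augmentation} of $X$, that is, a set
$Q\subseteq V\setminus X$ such that $X\cup Q$ is $\ell$-feasible.

\begin{proposition}\label{prop:phases}
An $\alpha$-approximation for the augmentation problem gives an
$\alpha k$-approximation for node-weighted Elem-SNDP.
\end{proposition}

\begin{proof}
Start with the set $X_0$ of terminals and augment $k$ times. If $X^*$ is an
optimal solution, then in every phase $X^*\setminus X$ is an augmentation of
weight at most $\opt-w(X_0)$. So the final weight is at most
$w(X_0)+\alpha k(\opt-w(X_0))\le\alpha k\,\opt$.
\end{proof}

\subsection{Properties of Violated Sets}

Fix $\ell$ and an $(\ell-1)$-feasible set $X$. Call $A\subseteq E$
\emph{demanding} if it is an $(s,t)$-cut for some ordered pair with
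$r(st)\ge\ell$. By Lemma~\ref{lem:menger}(a), every demanding set has
$d_X(A)\ge\ell-1$. Call it \emph{violated} if equality holds. By the same
lemma,
\begin{equation}\label{eq:cover}
Q\subseteq V\setminus X\text{ is an augmentation}
\iff Q\cap\partial A\neq\emptyset\text{ for every violated }A.
\end{equation}
A \emph{core} is an inclusion-minimal violated set, and $\mC$ denotes the
family of cores.

\begin{lemma}\label{lem:uncross}
If $A$ and $B$ are violated, then $A\cap B$ and $A\cup B$ are both violated, or
$A\setminus B$ and $B\setminus A$ are both violated.
\end{lemma}

\begin{proof}
A set is non-demanding when it contains both or neither of $e_s,e_t$ for every
pair with $r(st)\ge\ell$. Such sets are closed under union and difference. From
either of $A\cap B,A\cup B$ together with either of
$A\setminus B,B\setminus A$, one can form $A$ or $B$ as a union or a
difference. So one of the two pairs consists of demanding sets $A',B'$. By
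Proposition~\ref{prop:sub},
$d_X(A')+d_X(B')\le d_X(A)+d_X(B)=2(\ell-1)$. Both terms on the left are at
least $\ell-1$, so both equal $\ell-1$.
\end{proof}

\begin{lemma}\label{lem:cores}
\begin{enumerate}
\item[(a)] If $C$ is a core and $A$ is violated, then $C\subseteq A$ or
$C\cap A=\emptyset$. In particular, the cores are pairwise disjoint.
\item[(b)] Let $J$ be the simple bipartite graph that joins each core $C$ to
the nodes of $\partial C$. Then $J$ is a minor of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:uncross}, $C\cap A$ or $C\setminus A$ is violated, and by
minimality that set equals $C$.

(b) By Lemma~\ref{lem:menger}(b), each core $C$ contains a violated set
$\inc(K_C)$ with $G[K_C]$ connected. By minimality, $C=\inc(K_C)$. A node of
$K_C$ has at least one edge, and all its edges lie in $C$. Since the cores are
disjoint, the sets $K_C$ are therefore disjoint from each other and from the
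boundary of every core. Each node of $\partial C$ has an edge in $\inc(K_C)$,
so it is adjacent to $K_C$. Contracting each $K_C$ to a vertex gives a graph
containing $J$.
\end{proof}

The cores can be computed in polynomial time. Indeed, $d_X$ is the cut function
of the hypergraph on the ground set $E$ that has a hyperedge $\inc(\{v\})$ of
capacity $c(v)$ for each $v\in X$. So among the $(s,t)$-cuts minimizing $d_X$
there is a unique inclusion-minimal one, and one maximum flow finds
it.\footnote{Use the standard network on $E\cup\{v^-,v^+:v\in X\}$, with an arc
$v^-v^+$ of capacity $c(v)$, and arcs $ev^-$ and $v^+e$ of infinite capacity
for each edge $e$ at $v$. Compute a maximum flow from $e_s$ to $e_t$, and take
the elements of $E$ reachable from $e_s$ in the residual network.}
Compute this cut for every ordered pair with $r(st)\ge\ell$. Every core appears
in the resulting list, so the cores are the minimal violated sets in the list.

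\section{Approximation Algorithm for the Augmentation Problem}\label{sec:aug}

In this section we prove the following theorem. Together with
Proposition~\ref{prop:phases} it gives the ratio $5\gamma k$, which is $10k$ in
planar graphs, and so it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:aug}
The augmentation problem has a polynomial-time $5\gamma$-approximation
algorithm.
\end{theorem}

\subsection{A Local-Ratio Algorithm}

For $v\in V\setminus X$, let $\deg(v)$ be the number of cores $C$ with
$v\in\partial C$, and let $\deg(Q)=\sum_{v\in Q}\deg(v)$. The algorithm is
recursive, and $\ell$ stays fixed during the recursion.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\Augment(X,w)$:
\begin{enumerate}
\item Compute the cores for $X$. If there are none, return $\emptyset$.
\item Among the nodes of $V\setminus X$ with positive $\deg$, let $u$ minimize
$w(u)/\deg(u)$, and let $\varepsilon$ be this minimum. Put
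$w'=w-\varepsilon\deg$ on $V\setminus X$.
\item Let $Q'=\Augment(X\cup\{u\},w')$.
\item If $Q'$ is an augmentation of $X$, return $Q'$. Otherwise return
$Q'\cup\{u\}$.
\end{enumerate}
\end{minipage}}
\end{center}

The node $u$ exists by~\eqref{eq:cover}, because $V\setminus X$ is an
augmentation. We have $w'\ge0$ and $w'(u)=0$. The recursion has depth at most
$|V|$, and each level multiplies the common denominator of the weights by at
most $|E|$. So the running time is polynomial.

\subsection{Analysis of the Approximation Ratio}

\begin{lemma}\label{lem:ratio}
Suppose that $\deg(Q)\le\alpha|\mC|$ for every $(\ell-1)$-feasible $X$ and
every inclusion-minimal augmentation $Q$ of $X$. Then $\Augment(X,w)$ returns
a minimal augmentation $Q$, and $w(Q)\le\alpha\,w(Q^*)$ for every augmentation
$Q^*$.
\end{lemma}

\begin{proof}
We use induction on $|V\setminus X|$. The claim is clear if there are no cores.
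Otherwise $Q'$ is a minimal augmentation of $X\cup\{u\}$, so $Q$ is an
augmentation of $X$ from which no node of $Q'$ can be dropped. Step~4 keeps $u$
only if it is needed. Thus $Q$ is minimal.

The set $Q^*\setminus\{u\}$ is an augmentation of $X\cup\{u\}$ and $w'(u)=0$,
so induction gives $w'(Q)\le\alpha\,w'(Q^*)$. By~\eqref{eq:cover}, $Q^*$ meets
the boundary of every core, so $\deg(Q)\le\alpha|\mC|\le\alpha\deg(Q^*)$. Now
use $w=w'+\varepsilon\deg$.
\end{proof}

It remains to bound $\deg(Q)$. We do so with the following counterpart of the
counting theorem of~\cite{CEV}, proved in Section~\ref{sec:count}.

\begin{theorem}\label{thm:count}
Let $Q$ be a minimal augmentation, and let $N$ be the set of nodes of $Q$ that
lie on the boundary of some core. Then $|N|\le4|\mC|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
For a minimal augmentation $Q$, the number $\deg(Q)$ counts the edges of $J$
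between $\mC$ and $N$. By Lemma~\ref{lem:cores}(b), \eqref{eq:sparse} and
Theorem~\ref{thm:count}, it is at most $\gamma(|\mC|+|N|)\le5\gamma|\mC|$.
Apply Lemma~\ref{lem:ratio}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}\label{sec:count}

A \emph{witness} for $q\in Q$ is a violated set $W$ with
$Q\cap\partial W=\{q\}$. By~\eqref{eq:cover} and the minimality of $Q$, every
$q\in Q$ has a witness. Let $W_q$ be one with the fewest edges. Distinct nodes
have distinct witnesses.

\begin{lemma}\label{lem:laminar}
The family $\{W_q:q\in Q\}$ is laminar: any two members are nested or disjoint.
\end{lemma}

\begin{proof}
Let $p\ne q$, and let $A',B'$ be the two violated sets that
Lemma~\ref{lem:uncross} gives for $W_p,W_q$. Each of $\partial A',\partial B'$
meets $Q$. By Proposition~\ref{prop:sub}, each of $p,q$ lies in at most one of
these two boundaries, and the other nodes of $Q$ lie in neither. So one of
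$A',B'$ is a witness for $p$ and the other is a witness for $q$.

If these sets are the intersection and the union, then $W_p\cap W_q$ is a
witness for $p$ or for $q$. By the choice of smallest witnesses it equals $W_p$
or $W_q$, and the two are nested. If they are the two differences, the same
choice gives $|W_p\setminus W_q|+|W_q\setminus W_p|\ge|W_p|+|W_q|$, and the two
are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $q\in N$ let $\mC_q$ be the set of cores contained in $W_q$. The sets
$\mC_q$ are nonempty and form a laminar family on $\mC$, so at most $2|\mC|$ of
them are distinct. It suffices to show that no three nodes $p,q,u\in N$ have
$\mC_p=\mC_q=\mC_u$. If they did, their witnesses would pairwise intersect and
so form a chain, say $W_p\subset W_q\subset W_u$. The node $q$ has an edge in
$W_q$ and an edge outside $W_q$, but it lies in neither $\partial W_u$ nor
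$\partial W_p$. Hence all its edges lie in $W_u\setminus W_p$. As $q\in N$, one
of these edges belongs to a core $C$. By Lemma~\ref{lem:cores}(a),
$C\in\mC_u\setminus\mC_p$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Sharper Bound for Planar Graphs}\label{sec:three}

We now combine the tree count of~\cite{WGMV} with Euler's formula, applied
separately at each vertex of the witness tree. Theorem~\ref{thm:three} follows
from the next lemma, Lemma~\ref{lem:ratio} and Proposition~\ref{prop:phases}.

\begin{lemma}
If $G$ is planar, then $\deg(Q)\le3|\mC|$ for every minimal augmentation $Q$.
\end{lemma}

\begin{proof}
We may assume $Q\neq\emptyset$. View the laminar family
$\mL=\{W_q:q\in Q\}\cup\{E\}$ as a tree rooted at $E$, and let $\tau(W)\ge1$ be
the degree of $W$ in this tree. Identify $q\in Q$ with the tree edge from $W_q$
to its parent. The \emph{home} of a core is the smallest member of $\mL$
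containing it. Let $\mH$ be the set of homes, and let $m(W)$ be the number of
cores with home $W$.

A member of $\mL$ without children contains a core and so is a home. Thus every
member outside $\mH$ has degree at least $2$, except possibly the root. Since
$\sum_{W\in\mL}(\tau(W)-2)=-2$, we get $\sum_{W\in\mH}\tau(W)\le2|\mH|$.

We claim that if $q\in Q\cap\partial C$ for a core $C$, then the tree edge $q$
is incident to the home of $C$. Let $p\in Q\setminus\{q\}$. The sets $C$ and
$\inc(\{q\})$ intersect, and each is contained in $W_p$ or disjoint from it. So
$C\subseteq W_p$ if and only if $\inc(\{q\})\subseteq W_p$. As $q$ has edges
both in and outside $W_q$, laminarity shows that this holds if and only if
$W_q\subsetneq W_p$. The members of $\mL$ containing $C$ are therefore the
proper supersets of $W_q$ and possibly $W_q$ itself, which proves the claim.

Consequently, the edges of $J$ between $Q$ and the cores with home $W$ lie in a
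simple bipartite planar graph on $m(W)+\tau(W)\ge2$ vertices. Such a graph on
$n\ge2$ vertices has at most $2n-3$ edges. Hence
\[
\deg(Q)\le\sum_{W\in\mH}\bigl(2m(W)+2\tau(W)-3\bigr)
\le2|\mC|+4|\mH|-3|\mH|\le3|\mC|.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

The structure of $G$ enters the proof only through the sparsity of the
incidence graph $J$. The $O(k^4\log n)$-approximation for vertex-connectivity
requirements in~\cite{CEV} uses Theorem~\ref{thm:main} as a black box, through
the reduction of Chuzhoy and Khanna~\cite{CK}, so it now rests on the shorter
proof as well. We have not revisited the separate result of~\cite{CEV} on
vertex-connectivity requirements in $\{0,1,2\}$. The factor $k$ comes from
paying for each phase separately, and our argument does not address the
question, raised in~\cite{CEV}, of whether planar graphs admit a ratio
independent of $k$.

\end{document}
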